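\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cop}{\mathrm{cop}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Orbit categories and twisted antipodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
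\maketitle

\begin{abstract}
We study how the antipode $S$ of a finite-dimensional Hopf algebra changes under
a Drinfeld twist, by following commutation maps through an orbit category. We
show that the order of $S$ is not a gauge invariant, which answers a question of
Negron and Ng. In characteristic zero any two integers with a common factor
occur as the orders of $S^2$ on twist equivalent Hopf algebras, and in positive
characteristic any two positive integers occur. We also prove that, in
characteristic zero, the trace of $S^n$ is a gauge invariant if and only if
$|n|\leq2$.
\end{abstract}

\tableofcontents
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.8em}

\section{Introduction}

A finite-dimensional Hopf algebra has an antipode, and it has a tensor category
of modules. Different Hopf algebras can share the same tensor category, and we
would like to know how much of the antipode the category remembers.

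Our aim is to show that it does not remember the order. For a unimodular Hopf
algebra the square of the antipode is a Nakayama automorphism. This gives
a parallel with the representation theory of quivers, where orders of
Nakayama automorphisms are computed on orbit categories.

\subsection*{Gauge invariants and the antipode}

A Drinfeld twist $J$ of a Hopf algebra $H$ gives a new Hopf algebra $H^J$, with
the same multiplication but a different comultiplication and antipode.
Finite-dimensional Hopf algebras have tensor equivalent module categories exactly
when they are related by a twist and an isomorphism \cite{ns}. A quantity which
is unchanged by twisting is called a \emph{gauge invariant}.

Radford proved that the antipode $S$ has finite order \cite{rad}. In
characteristic zero, Larson and Radford showed that $S^2=\id$ precisely when $H$
is semisimple, and that otherwise $\Tr(S^2)=0$ \cite{lr1,lr2}. So the trace of
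$S^2$ is a gauge invariant, and so is the property of being involutory. Etingof
and Gelaki showed that the order of $S^2$ divides a gauge invariant, the
quasi-exponent \cite{eg}. Kashina, Montgomery, and Ng showed that $\Tr(S)$ is a
gauge invariant \cite{kmn}. These results lead to two questions, which were
studied by Negron and Ng \cite{nn}:
\begin{itemize}
\item Is the order of $S$, or of $S^2$, a gauge invariant?
\item Is $\Tr(S^n)$ a gauge invariant for every integer $n$?
\end{itemize}
They proved that in characteristic zero both answers are positive if $H$ has the
\emph{Chevalley property}, i.e., if its Jacobson radical is a Hopf ideal. They
also connected the problem with a question of Shimizu on pivotal covers
\cite{shi}. Theirs is the most general result that we know, and we know of no
earlier counterexample.

\subsection*{Commutation maps and orbit categories}

Suppose that a group acts on a category with a Serre functor. To pass the Serre
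functor to the orbit category one needs maps which commute it past the action.
Grant \cite{grant} showed that these maps must be taken into account when
computing the order of the resulting Nakayama automorphism. For the preprojective
algebra of type $D_4$, changing them by a sign turns an automorphism of order
$2$ into the identity.

A similar effect occurs here, with commutation maps which are not scalars. A twist of a Hopf
algebra $L$ changes $S^2$ by conjugation with a certain unit $v$. If $v$ is
central then nothing seems to have happened. But if a group acts on $L$, then the
twist also changes the commutation map for each group element $\gamma$, from $1$
to $v\gamma(v)^{-1}$. This change can be seen on the orbit algebra. So we need a
twist for which $v$ has large order, and an action which moves $v$. The first is
provided by an $R$-matrix, and the second by swapping two copies of a Hopf
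algebra.

\subsection*{Description of main results}

Fix an algebraically closed field $\kk$ and write $o(H)$ for the order of $S^2$
on $H$. Our first result is Theorem \ref{thm:orders}:

\begin{thma}
Let $r$ and $s$ be positive integers. If $\chr\kk=0$, assume that $\gcd(r,s)>1$.
Then there is a finite-dimensional Hopf algebra $H$ with a twist $J$ such that
\[ o(H)=r \quad\text{and}\quad o(H^J)=s. \]
\end{thma}

In particular, in every positive characteristic an involutory Hopf algebra can
have a twist which is not involutory. For traces we get a complete answer in
Theorem \ref{thm:traces}:

\begin{thmb}
Let $\chr\kk=0$ and $n\in\mathbb Z$. Then $\Tr(S^n)$ is a gauge invariant of
finite-dimensional Hopf algebras if and only if $|n|\leq2$.
\end{thmb}

The ``if'' part of Theorem B comes from the known results above. A reader who
just wants a counterexample can turn to Section \ref{ss:pointed}. There we check
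by hand that, when $\chr\kk\neq2$, a pointed Hopf algebra of dimension $192$ has
an antipode of order $4$ and a twist whose antipode has order $12$. The same
calculation answers Shimizu's question negatively.

We do not know whether coprime orders $r,s>1$ can occur in characteristic zero,
and we do not claim that $192$ is the smallest possible dimension.

\subsection*{Summary of contents}

Section \ref{s:orbit} sets up equivariant automorphisms of algebras and finds
their orders on orbit algebras.

In Section \ref{s:twists} we apply this to twisted antipodes. We compute orders
and traces for wreath products, and deduce a criterion which extends the theorem
of Negron and Ng on orders.

Section \ref{s:apps} contains the examples. We give the pointed example first,
and then use Drinfeld doubles to prove Theorems A and B.

\section{Orbit algebras}\label{s:orbit}

\emph{Convention:} Hopf algebras are finite-dimensional unless we say otherwise.
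For a unit $w$ we write $\Ad(w)(x)=wxw^{-1}$.

\subsection{Equivariant automorphisms}

Let a finite group $G$ act on a $\kk$-algebra $L$. If we regard $L$ as a category
with one object then, up to conventions, its orbit category is the skew group
algebra
\[ L\rtimes G=\bigoplus_{\gamma\in G}L\gamma,\qquad \gamma x=\gamma(x)\gamma. \]
We need the one-object case of the equivariant functors in
\cite[Section 4]{grant}.

\begin{definition}
An \emph{equivariant automorphism} of $L$ is a pair $(\Phi,\zeta)$, where $\Phi$
is an algebra automorphism of $L$ and $\zeta=(\zeta_\gamma)_{\gamma\in G}$ is a
family of units, the \emph{commutation maps}, such that
\[ \Phi(\gamma(x))\,\zeta_\gamma=\zeta_\gamma\,\gamma(\Phi(x))
\quad\text{and}\quad \zeta_{\gamma\delta}=\zeta_\gamma\,\gamma(\zeta_\delta) \]
for all $x\in L$ and $\gamma,\delta\in G$.
\end{definition}

These equations say exactly that
$x\gamma\mapsto\Phi(x)\zeta_\gamma\gamma$ is an algebra automorphism of
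$L\rtimes G$. We call it the \emph{orbit automorphism} of $(\Phi,\zeta)$.

\begin{example}
Let $\chi:G\to\kk^\times$ be a character. Then $(\id_L,\chi)$ is an equivariant
automorphism, and its orbit automorphism has the same order as $\chi$. This is
how signs enter in \cite{grant}.
\end{example}

\subsection{Orders of orbit automorphisms}

Let $\Psi$ be an automorphism of $L$ which commutes with the action of $G$, and
extend it to $L\rtimes G$ by $\widetilde\Psi(x\gamma)=\Psi(x)\gamma$. Given a
unit $v\in L$, put
\[ v_n=v\,\Psi(v)\cdots\Psi^{n-1}(v). \]

\begin{lemma}\label{lem:orbit}
The automorphism $\Ad(v)\widetilde\Psi$ is the orbit automorphism of
$(\Ad(v)\Psi,\zeta)$, where $\zeta_\gamma=v\gamma(v)^{-1}$. Its $n$th power is
the identity if and only if $(\Ad(v)\Psi)^n=\id_L$ and $v_n$ is fixed by $G$.
\end{lemma}
\begin{proof}
As $\widetilde\Psi\Ad(y)=\Ad(\Psi(y))\widetilde\Psi$ for every unit $y\in L$, we
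have $(\Ad(v)\widetilde\Psi)^n=\Ad(v_n)\widetilde\Psi^n$. This map restricts to
$(\Ad(v)\Psi)^n$ on $L$, and it sends $\gamma$ to
\[ v_n\gamma v_n^{-1}=v_n\gamma(v_n)^{-1}\gamma. \]
Taking $n=1$ gives the first statement. The second follows because $L$ and $G$
generate $L\rtimes G$.
\end{proof}

\section{Twisted antipodes}\label{s:twists}

\subsection{Twists}

We follow the conventions of \cite[Section 2.3]{majid}.

\begin{definition}
A \emph{twist} of a Hopf algebra $B$ is a unit $J=\sum J^1\otimes J^2$ of
$B\otimes B$ such that $(\varepsilon\otimes\id)(J)=1=(\id\otimes\varepsilon)(J)$
and
\begin{equation}\label{eq:cocycle}
(J\otimes1)\,(\Delta\otimes\id)(J)=(1\otimes J)\,(\id\otimes\Delta)(J).
\end{equation}
\end{definition}

The element $Q=\sum J^1S(J^2)$ is a unit, and $B^J$ is the algebra $B$ with
comultiplication $\Ad(J)\Delta$ and antipode $S_J=\Ad(Q)S$
\cite[Theorem 2.3.4]{majid}. If $J$ and $J'$ are twists of $B$ then $J'J^{-1}$
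is a twist of $B^J$, and it gives $B^{J'}$. A twist of $B$ is also a twist of any
Hopf algebra which contains $B$ as a Hopf subalgebra.

The map $\sigma(y)=S(y)^{-1}$ is an automorphism of the group of units of $B$,
and $\sigma^2=S^2$. Define
\[ w_n=Q\,\sigma(Q)\cdots\sigma^{n-1}(Q),\qquad
v=Q\,S(Q)^{-1},\qquad v_n=v\,S^2(v)\cdots S^{2n-2}(v). \]
All of these elements have counit $1$, because $\varepsilon(Q)=1$.

\begin{lemma}\label{lem:powers}
Let $H$ contain $B$ as a Hopf subalgebra, and let $n\geq1$. On $H$ we have
\[ S_J^n=\Ad(w_n)S^n \quad\text{and}\quad S_J^{2n}=\Ad(v_n)S^{2n}. \]
If $n$ is odd then $w_n\,S^n(w_n)^{-1}=v_n$.
\end{lemma}
\begin{proof}
The first formula follows by induction from $S\Ad(y)=\Ad(\sigma(y))S$. Grouping
the factors of $w_{2n}$ in pairs shows that $w_{2n}=v_n$, which gives the second.
Finally $w_{2n}=w_n\sigma^n(w_n)$, and $\sigma^n(y)=S^n(y)^{-1}$ when $n$ is odd.
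\end{proof}

\subsection{Orbiting antipodes}

Let $G$ act on a Hopf algebra $L$ by Hopf algebra automorphisms. Then
$H=L\rtimes G$ is a Hopf algebra, with $L$ as a Hopf subalgebra and with the
elements of $G$ group-like.

\begin{proposition}\label{prop:orbit}
We have $o(H)=o(L)$. If $J$ is a twist of $L$, then $S_J^{2n}$ is the identity on
$H$ if and only if it is the identity on $L$ and $v_n$ is fixed by $G$.
\end{proposition}
\begin{proof}
Let $\Psi$ be the restriction of $S^2$ to $L$, which commutes with $G$. As $S^2$
fixes group-like elements, it acts on $H$ as $\widetilde\Psi$. This proves the
first statement. By Lemma \ref{lem:powers} we have
$S_J^2=\Ad(v)\widetilde\Psi$, so the second is Lemma \ref{lem:orbit}.
\end{proof}

\subsection{Wreath products}

There is a uniform way to find an action which moves $v$.

\begin{definition}
The \emph{wreath product} of a Hopf algebra $B$ is
$W(B)=(B\otimes B)\rtimes\langle\tau\rangle$, where $\tau$ has order $2$ and
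swaps the tensor factors. We identify $B$ with the Hopf subalgebra $B\otimes1$,
so a twist $J$ of $B$ is also a twist of $W(B)$.
\end{definition}

\begin{proposition}\label{prop:wreath}
We have $o(W(B))=o(B)$. Moreover, $S_J^{2n}$ is the identity on $W(B)$ if and
only if $S^{2n}$ is the identity on $B$ and $v_n=1$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:orbit} with $L=B\otimes B$. The element $v_n\otimes1$
is fixed by $\tau$ if and only if it equals $1\otimes v_n$. By applying
$\id\otimes\varepsilon$, we see that this happens if and only if $v_n=1$. In that
case $S_J^{2n}=S^{2n}$ by Lemma \ref{lem:powers}.
\end{proof}

Odd powers of the antipode also detect $v_n$. For $y\in B$, let $m_y:B\to B$
denote left multiplication by $y$.

\begin{proposition}\label{prop:odd}
Let $n$ be a positive odd integer such that $S^{2n}$ is the identity on $B$. Then
\[ \Tr\big(S_J^n|_{W(B)}\big)=\Tr\big(S_J^n|_B\big)\Tr\big(S^n|_B\big)
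+\Tr(m_{v_n}). \]
\end{proposition}
\begin{proof}
Write $w=w_n$. The map $S_J^n=\Ad(w\otimes1)S^n$ preserves both $B\otimes B$ and
$(B\otimes B)\tau$. On $B\otimes B$ it is $S_J^n\otimes S^n$, which gives the
first term.

We have $S((b\otimes c)\tau)=(S(c)\otimes S(b))\tau$. As $n$ is odd, it follows
that
\[ S_J^n\big((b\otimes c)\tau\big)=\big(f(c)\otimes g(b)\big)\tau,
\qquad f(c)=wS^n(c),\quad g(b)=S^n(b)w^{-1}. \]
A map of the form $b\otimes c\mapsto f(c)\otimes g(b)$ has trace $\Tr(fg)$. Since
$S^n$ reverses products, Lemma \ref{lem:powers} gives
\[ fg(b)=w\,S^n(w)^{-1}S^{2n}(b)=v_nb. \qedhere \]
\end{proof}

Before turning to counterexamples we record a positive consequence.

\begin{corollary}
Let $J$ be a twist of $B$ and let $n=o(B)$. The following are equivalent:
\begin{itemize}
\item[(a)] $v_n=1$;
\item[(b)] $o(H^J)$ divides $o(H)$ for every Hopf algebra $H$ containing $B$.
\end{itemize}
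If $\chr\kk=0$ and $B$ has the Chevalley property, then $o(H^J)=o(H)$ for every
such $H$.
\end{corollary}
\begin{proof}
Assume (a). We have $o(H)=jn$ for some $j$, and $v_{jn}=v_n^j=1$ because $S^{2n}$
fixes $B$. So (b) follows from Lemma \ref{lem:powers}. For the converse, take
$H=W(B)$ and use Proposition \ref{prop:wreath}.

Now let $\chr\kk=0$ and suppose that $\rad B$ is a Hopf ideal. The Hopf algebra
map $W(B)\to W(B/\rad B)$ has nilpotent kernel and semisimple image, so $W(B)$
has the Chevalley property. Therefore $o(W(B)^J)=o(W(B))$ by the theorem of
Negron and Ng \cite{nn} quoted in the introduction. By Proposition
\ref{prop:wreath} this gives (a), and hence (b). The ideal $\rad B$ is also a
Hopf ideal of $B^J$, so we can apply the same argument to the twist $J^{-1}$ of
$B^J\subseteq H^J$. Thus $o(H)$ divides $o(H^J)$.
\end{proof}

\section{Applications}\label{s:apps}

\subsection{A pointed example}\label{ss:pointed}

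\subsubsection{The Hopf algebra}

Let $m$ be a positive odd integer. Let $L$ be the algebra with generators
$K,E_+,F_+,E_-,F_-$ and relations
\[ K^{2m}=1,\qquad Kx_\pm=-x_\pm K,\qquad x_\pm^2=0,\qquad x_+y_-=-y_-x_+, \]
\[ E_\pm F_\pm+F_\pm E_\pm=1-K^{\pm2}, \]
where $x,y\in\{E,F\}$. Note that $K^2$ is central in $L$.

To find a basis, let $C$ be the Clifford algebra over $\kk[z]/(z^m-1)$ of the
quadratic form $(1-z)a_+b_++(1-z^{-1})a_-b_-$. It is free of rank $16$. Then $L$
is the crossed product $C\oplus CK$, in which $K^2=z$ and conjugation by $K$ is
the parity automorphism. So the elements $K^iE_+^aF_+^bE_-^cF_-^d$, with
$0\leq i<2m$ and $a,b,c,d\in\{0,1\}$, form a basis of $L$.

Make $K$ group-like, and put
\[ \Delta(x_\pm)=x_\pm\otimes1+K^{\pm1}\otimes x_\pm,\qquad
\varepsilon(x_\pm)=0,\qquad S(x_\pm)=-K^{\mp1}x_\pm. \]
The cross terms in squares and anticommutators cancel, because $K$ anticommutes
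with each $x_\pm$. So $\Delta$ respects the relations, and $L$ is a Hopf algebra.
It is a lifting of a quantum linear space, as in \cite{as}. We have $S^2(K)=K$
and $S^2(x_\pm)=-x_\pm$.

There is a Hopf algebra involution $\tau$ of $L$ given by $\tau(K)=K^{-1}$ and
$\tau(x_\pm)=x_\mp$. Let
\[ H=L\rtimes\langle\tau\rangle. \]
This Hopf algebra has dimension $64m$. It is generated by group-like and
skew-primitive elements, so it is pointed.

\subsubsection{The twist}

Write $E=E_+$, $F=F_+$, and $e=K^{-1}E$, and let
\[ J=1\otimes1+e\otimes F. \]
This is a form of the quasi-$R$-matrix of quantum $\mathfrak{sl}_2$ at a fourth
root of unity (see \cite{lus}), but we check what we need directly.

\begin{lemma}\label{lem:twist}
$J$ is a twist of $L$, and $v=K^{-2}$.
\end{lemma}
\begin{proof}
The counit conditions are clear. As $e^2=0$, the element $J$ has inverse
$1\otimes1-e\otimes F$. We have $\Delta(e)=e\otimes K^{-1}+1\otimes e$. Using
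$e^2=F^2=0$, the left and right sides of \eqref{eq:cocycle} are
\[ X+e\otimes(K^{-1}+Fe)\otimes F \quad\text{and}\quad
X+e\otimes(K+eF)\otimes F, \]
where $X=1\otimes1\otimes1+e\otimes F\otimes1+1\otimes e\otimes F$. They are
equal because
\[ eF-Fe=K^{-1}(EF+FE)=K^{-1}-K. \]

Next, $Q=1+eS(F)=1+K^{-2}EF$. As $(EF)^2=(1-K^2)EF$, its inverse is $1-EF$. So
\[ S(Q)^{-1}=1-S(F)S(E)=1+K^{-2}FE. \]
Finally, using $F^2=0$ again,
\[ v=(1+K^{-2}EF)(1+K^{-2}FE)=1+K^{-2}(1-K^2)=K^{-2}. \qedhere \]
\end{proof}

\begin{theorem}\label{thm:pointed}
If $\chr\kk\neq2$ then $o(H)=2$ and $o(H^J)=2m$. If $\chr\kk=2$ then $o(H)=1$ and
$o(H^J)=m$.
\end{theorem}
\begin{proof}
We have $o(L)=2$ if $\chr\kk\neq2$, and $o(L)=1$ otherwise. As $v$ is central in
$L$, the maps $S_J^2$ and $S^2$ agree on $L$. The element $v_n=K^{-2n}$ is fixed
by $\tau$ if and only if $K^{4n}=1$. Since $m$ is odd, this holds if and only if
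$m$ divides $n$. Now use Proposition \ref{prop:orbit}.
\end{proof}

\begin{example}
Let $m=3$ and $\chr\kk\neq2$, so $\dim H=192$. An odd power of the antipode
reverses products, so it is not the identity on a noncommutative algebra.
Therefore $S$ has order $4$ and $S_J$ has order $12$. The map $S_J^4$ fixes $L$,
and sends $y\tau$ to $K^{-8}y\tau$ for $y\in L$. This permutes our basis of
$L\tau$ without fixed points, so
\[ \Tr(S^4)=192 \quad\text{and}\quad \Tr(S_J^4)=96. \]
\end{example}

\begin{remark}
An object of Shimizu's pivotal cover \cite{shi} for a Hopf algebra $B$ is a
$B$-module $V$ with a linear automorphism $t$ such that $t(by)=S^2(b)t(y)$ for
$b\in B$ and $y\in V$. The \emph{regular object} is $(B,S^2)$, and Shimizu asked
whether it is preserved by tensor equivalences. The equivalence induced by a
twist replaces $t$ by $vt$ (see \cite{nn}). So the regular object of $B^J$
corresponds to the module $B$ with $t(y)=S^2(y)v^{-1}$.

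Take $B=L$ with $m=3$. Then $t^2$ is multiplication by $K^4\neq1$, whereas
$(S^2)^2=\id$. The two objects are not isomorphic, so the answer is no.
\end{remark}

\begin{remark}
If we drop the relation $K^{2m}=1$, the same calculation gives an
infinite-dimensional Hopf algebra with $S^4=\id$ and a twist whose antipode has
infinite order. A similar inversion of a group-like element occurs in the Hopf
algebras of Wu, Liu, and Ding \cite{wld}.
\end{remark}

\subsection{Drinfeld doubles}

\subsubsection{Twisting by an $R$-matrix}

Let $(B,R)$ be a quasitriangular Hopf algebra, with Drinfeld element
$u=\sum S(R^2)R^1$. We use the following standard facts \cite{dr,majid}:
\begin{itemize}
\item $R$ is a twist and $B^R=B^{\cop}$, so $S_R=S^{-1}$ on $B$;
\item $(S\otimes S)(R)=R$ and $S^2(u)=u$;
\item $h=uS(u)^{-1}$ is group-like.
\end{itemize}

\begin{lemma}\label{lem:R}
For the twist $J=R$ we have $v_n=h^{-n}$.
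\end{lemma}
\begin{proof}
We have $S(u)=\sum S(R^1)S^2(R^2)=\sum R^1S(R^2)=Q$. So $S(Q)=u$ and
$v=S(u)u^{-1}=h^{-1}$. This element is group-like, so it is fixed by $S^2$.
\end{proof}

Any Hopf algebra $A$ has distinguished group-like elements $a\in A$ and
$\alpha\in A^*$. They are defined by
\[ (\id\otimes\lambda)\Delta(y)=\lambda(y)a \quad\text{and}\quad
\Lambda y=\alpha(y)\Lambda \qquad (y\in A), \]
where $\lambda$ is a nonzero right integral in $A^*$ and $\Lambda$ is a nonzero
left integral in $A$. The Drinfeld double $D(A)=A^{*\cop}\otimes A$ is
quasitriangular. It is generated by its Hopf subalgebras $A^{*\cop}$ and $A$, so
$o(D(A))=o(A)$. For the next result, see \cite{dr,kr}.

\begin{theorem}[Drinfeld, Kauffman--Radford]\label{thm:dkr}
In $D(A)$ we have $h=\alpha^{\pm1}\otimes a^{\pm1}$, where the signs depend only
on the conventions used for the double. In particular, $h$ has order
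$\lcm(\ord a,\ord\alpha)$.
\end{theorem}

Combining this with Proposition \ref{prop:wreath} and Lemma \ref{lem:R}, we get:

\begin{corollary}\label{cor:double}
Let $A$ be any Hopf algebra and let $H=W(D(A))$. Then
\[ o(H)=o(A) \quad\text{and}\quad
o(H^R)=\lcm\big(o(A),\ord a,\ord\alpha\big). \]
\end{corollary}

So the order of $S^2$ fails to be invariant as soon as there is a Hopf algebra
$A$ with $a^{o(A)}\neq1$.

\subsubsection{Generalised Taft algebras}

\begin{lemma}\label{lem:taft}
Suppose that either $\chr\kk=0$ and $d\geq2$, or $\chr\kk=p>0$ and $d=1$. Let $m$
be any positive multiple of $d$. Then there is a Hopf algebra $A_{d,m}$ with
$o(A_{d,m})=d$, $\ord a=m$, and $\alpha^d=\varepsilon$.
\end{lemma}
\begin{proof}
Let $q\in\kk^\times$ have order $d$. Put $\ell=d$ in the first case and $\ell=p$
in the second, and let $N=m(\ell-1)$. Define $A_{d,m}$ by generators $K,x$ and
relations
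\[ K^N=1,\qquad x^\ell=0,\qquad Kx=qxK, \]
with $K$ group-like and $\Delta(x)=x\otimes1+K\otimes x$. In both cases the
Gaussian binomial coefficients $\binom{\ell}{r}_q$ vanish for $0<r<\ell$. So this
is a Hopf algebra, with basis $x^iK^j$ for $0\leq i<\ell$ and $0\leq j<N$, and
\[ \Delta(x^iK^j)=\sum_{r=0}^i\binom ir_q\,x^{i-r}K^{r+j}\otimes x^rK^j. \]
We have $S^2(x)=K^{-1}xK=q^{-1}x$, so $S^2$ has order $d$.

Let $\lambda$ be the coefficient of the basis element $x^{\ell-1}$. The formula
for $\Delta$ shows that
\[ (\lambda\otimes\id)\Delta(y)=\lambda(y)1 \quad\text{and}\quad
(\id\otimes\lambda)\Delta(y)=\lambda(y)K^{\ell-1}. \]
So $a=K^{\ell-1}$, which has order $m$. The element
$\Lambda=\sum_{j=0}^{N-1}K^jx^{\ell-1}$ is a left integral, and it satisfies
$\Lambda K=q^{1-\ell}\Lambda$ and $\Lambda x=0$. Therefore $\alpha^d(K)=1$ and
$\alpha^d(x)=0$.
\end{proof}

Write $H_{d,m}=W(D(A_{d,m}))$. By Corollary \ref{cor:double},
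\begin{equation}\label{eq:dm}
o(H_{d,m})=d \quad\text{and}\quad o(H_{d,m}^R)=m.
\end{equation}

\subsection{Orders and traces}

\begin{theorem}\label{thm:orders}
Let $r$ and $s$ be positive integers, with $\gcd(r,s)>1$ if $\chr\kk=0$. Then
there is a Hopf algebra $H$ with a twist $J$ such that $o(H)=r$ and $o(H^J)=s$.
\end{theorem}
\begin{proof}
Let $d=\gcd(r,s)$ if $\chr\kk=0$, and let $d=1$ otherwise. The Hopf algebras
\[ H=H_{d,r}^R\otimes H_{d,s} \quad\text{and}\quad
H'=H_{d,r}\otimes H_{d,s}^R \]
are both twists of $H_{d,r}\otimes H_{d,s}$, so $H'$ is a twist of $H$. By
\eqref{eq:dm} we have $o(H)=\lcm(r,d)=r$ and $o(H')=\lcm(d,s)=s$.
\end{proof}

Duality preserves the order of the antipode and turns twists into $2$-cocycle
deformations. So Theorem \ref{thm:orders} also holds for those.

\begin{theorem}\label{thm:traces}
Let $\chr\kk=0$. Then $\Tr(S^n)$ is a gauge invariant if and only if $|n|\leq2$.
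\end{theorem}
\begin{proof}
The antipode of $H^{\cop}$ is $S^{-1}$, and $(H^J)^{\cop}=(H^{\cop})^{J_{21}}$.
So the statements for $n$ and $-n$ are equivalent, and we may assume that
$n\geq0$.

For $n=0$ the trace is $\dim H$. The invariance of $\Tr(S)$ is proved in
\cite{kmn}. By \cite{lr1,lr2}, $\Tr(S^2)$ is $\dim H$ if $H$ is semisimple and is
$0$ otherwise, so it depends only on the algebra structure.

Suppose that $n=2d$ with $d\geq2$, and let $H=H_{d,2d}$. By \eqref{eq:dm}, $S^n$
is the identity on $H$, while $S_R^n$ has order $2$. So
$\Tr(S_R^n)\neq\dim H=\Tr(S^n)$.

Finally, suppose that $n\geq3$ is odd. Let $B=D(A_{n,2n})$ and $H=W(B)$. On $B$
we have $S^{2n}=\id$, and therefore $S_R^n=S^{-n}=S^n$. Apply Proposition
\ref{prop:odd} to the twist $R$ and to the trivial twist. The first terms agree,
so Lemma \ref{lem:R} gives
\[ \Tr\big(S_R^n|_H\big)-\Tr\big(S^n|_H\big)=\Tr(m_{h^{-n}})-\dim B. \]
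By Theorem \ref{thm:dkr} and Lemma \ref{lem:taft}, $h$ has order $2n$. So
$m_{h^{-n}}$ has order $2$, and the right side is nonzero.
\end{proof}

In characteristic zero, $o(H)=1$ if and only if $o(H^J)=1$, by the theorem of
Larson and Radford. So Theorem \ref{thm:orders} leaves just one case undecided:

\begin{question}
Let $\chr\kk=0$. Can $o(H)$ and $o(H^J)$ be coprime integers greater than $1$?
\end{question}

\end{document}
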